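\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\VD}{\textup{VD}}
\newcommand{\PI}[1]{\ensuremath{\mathrm{PI}_{#1}(\beta_{#1})}}
\newcommand{\CS}[1]{\ensuremath{\mathrm{CS}_{#1}(\beta_{#1})}}
\newcommand{\ucap}[1]{\ensuremath{\mathrm{cap}_{#1}(\beta_{#1})_{\le}}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{An elementary proof of the dichotomy of $p$-walk dimensions on metric measure spaces}
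\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Suppose that, for each $p$ in an open interval $I\subseteq(1,+\infty)$, a volume doubling space carries a $p$-energy satisfying the Poincar\'e and cutoff Sobolev inequalities with $p$-walk dimension $\beta_p$. Yang proved that either $\beta_p=p$ throughout $I$, or $\beta_p>p$ throughout $I$. We give a short, self-contained proof that compares two exponents directly. It uses neither the Keith--Zhong theorem nor Besov spaces, and it applies to an \emph{arbitrary} set $I$ of exponents.
\end{abstract}

\section{Introduction}

Brownian motion on the Sierpi\'nski gasket or the Sierpi\'nski carpet needs a time of order $r^\beta$ to leave a ball of radius $r$, and the walk dimension $\beta$ exceeds the Euclidean value $2$; see \cite{BP88,BB92}. The same exponent governs the Poincar\'e inequality and the capacity estimates of the associated Dirichlet form. For $p>1$, analogues of $\int|\nabla f|^p\dd x$, called $p$-energies, are now available on many fractals \cite{HPS04,CGQ22,Kig23,Shi24,MS25}. The corresponding exponent is the $p$-walk dimension $\beta_p$.

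The strict inequality $\beta_p>p$ is known on the Vicsek set \cite{BC23}, and on the gasket and the carpet \cite{KS24}. Yang \cite[Theorem 2.1]{Yan25} found a general principle behind these examples. If volume doubling holds, and the Poincar\'e and cutoff Sobolev inequalities hold for every $p$ in an open interval $I$, then $\beta_p-p$ is either identically zero or everywhere positive on $I$.

Yang's proof shows that $\{p:\beta_p=p\}$ is closed and open in $I$. Closedness comes from identifying $\beta_p/p$ with a critical Besov exponent \cite{Shi25}, which is continuous in $p$ \cite{Bau24}. For openness, a study of energy measures and of the intrinsic metric leads to a Poincar\'e inequality for Lipschitz functions, whose exponent is then lowered by the deep theorem of Keith and Zhong \cite{KZ08}. Since then, Eriksson-Bique \cite{Eri26} has shown that the cutoff Sobolev inequality may be replaced by a capacity upper bound. Chen \cite{Che26} has derived the Poincar\'e inequality for Lipschitz functions using that bound, which offers another way to reach the hypothesis of \cite{KZ08}. The sequel \cite{Yan26} proves that $\beta_p/p$ is strictly decreasing in the second alternative, and quotes the dichotomy itself from \cite{Yan25}. We know of no earlier proof that avoids the Keith--Zhong theorem.

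In this paper we prove the dichotomy from the definitions, using only textbook measure theory and functional analysis. The outline is as follows. The capacity bound allows us to approximate a Lipschitz function $u$, at any scale $r$, by a function $T_ru$ of controlled energy. We use this twice. Firstly, letting $r\downarrow0$ in the Poincar\'e inequality for $T_ru$ shows that $\beta_p\ge p$, and that if $\beta_p=p$, then the $L^p$-norm of the slope of $u$ controls the mean oscillation of $u$. Secondly, suppose that $\beta_q>q$. We form $T_ru$ with the $q$-energy and mollify it at the finer scale $\delta r$. The resulting slope is at most $C/\delta$ everywhere, while its local averages are at most $C\delta^{\beta_q/q-1}$. Now let $r\downarrow0$ with $\delta$ \emph{fixed}. By the first bound, the slopes have a weak limit point in $L^p$, however large $p$ is. By the second, this limit is at most $C\delta^{\beta_q/q-1}$ almost everywhere. Mazur's lemma then gives approximations of $u$ whose slopes are small in $L^p$, which rules out $\beta_p=p$.

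We write $a\lesssim b$ for $a\le Cb$. The constant $C$ may vary from line to line, but depends only on the exponents and constants in the structural hypotheses. In particular, it never depends on the functions, sets, radii or the parameter $\delta$ under consideration. We write $a_+=\max\{a,0\}$ and $a\wedge b=\min\{a,b\}$.

\section{Statement of main results}

We work in the setting of \cite{Yan25}, except that the chain condition assumed there is not needed. Thus $(X,d)$ is a complete separable metric space with relatively compact balls, and $m$ is a Radon measure with full support. We exclude the one-point space, on which the inequalities below say nothing about $\beta_p$. For an open ball $B=B(x,r)$, put $\lambda B=B(x,\lambda r)$, $V(x,r)=m(B)$ and $f_B=\fint_Bf\dd m=m(B)^{-1}\int_Bf\dd m$. For $E\subseteq X$, put $E^r=\bigcup_{x\in E}B(x,r)$. The volume doubling condition is
\begin{equation*}\tag*{VD}
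V(x,2r)\le C_{VD}V(x,r)\quad\text{for all }x\in X,\ r>0.
\end{equation*}

Let $p\in(1,+\infty)$. A \emph{$p$-energy} consists of a dense subspace $\cF$ of $L^p(X;m)$ and a map $\cE:\cF\to[0,+\infty)$ such that the following hold for $f,g\in\cF$.
\begin{enumerate}[label=(E\arabic*),itemsep=1pt]
\item\label{E1} $\cE^{1/p}$ is a seminorm, and $\cF$ is complete in the norm $\cE^{1/p}+\|\cdot\|_{L^p}$.
\item\label{E2} If $\varphi:\mathbb{R}\to\mathbb{R}$ is $1$-Lipschitz and $\varphi(0)=0$, then $\varphi(f)\in\cF$ and $\cE(\varphi(f))\le\cE(f)$.
\item\label{E3} $\cF\cap C_c(X)$ is dense in $\cF$ and uniformly dense in $C_c(X)$.
\item\label{E4} $\cE(f+g)=\cE(f)+\cE(g)$ if $f,g$ have compact support and $g$ is constant near $\supp f$.
\item\label{E5} $\cE(f+g)+\cE(f-g)\ge2\bigl(\cE(f)^{1/(p-1)}+\cE(g)^{1/(p-1)}\bigr)^{p-1}$ if $p\le2$, and the reverse inequality holds if $p\ge2$.
\item\label{E6} If $f,g$ are bounded, then $fg\in\cF$ and $\cE(fg)^{1/p}\le\|f\|_\infty\cE(g)^{1/p}+\|g\|_\infty\cE(f)^{1/p}$.
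\end{enumerate}
The hypotheses of the dichotomy are phrased in terms of the energy measures $\Gamma(f)$, $f\in\cF$, constructed in \cite{Sas25}. We use only the following of their properties, where $E$ is any Borel set.
\begin{enumerate}[label=(G\arabic*),itemsep=1pt]
\item\label{G1} $\Gamma(f)$ is a Radon measure of total mass $\cE(f)$.
\item\label{G2} $f\mapsto\Gamma(f)(E)^{1/p}$ is a seminorm on $\cF$.
\item\label{G3} $\Gamma(f)(E)=0$ if $f\in\cF\cap C_c(X)$ is constant on $E$.
\end{enumerate}

Let $\beta_p>0$. Each of the next three conditions is required for every ball $B$, of radius $r$ say, with constants $C>0$, $A_{PI}\ge1$ and $A>1$ independent of $B$. The \emph{Poincar\'e inequality} is
\begin{equation*}\tag*{\PI{p}}
\int_B|f-f_B|^p\dd m\le Cr^{\beta_p}\,\Gamma(f)(A_{PI}B)\quad\text{for all }f\in\cF.
\end{equation*}
The \emph{capacity upper bound} asks for $\phi\in\cF$ with $0\le\phi\le1$, $\phi=1$ on $B$, $\phi=0$ outside $AB$, and
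\begin{equation*}\tag*{\ucap{p}}
\cE(\phi)\le Cr^{-\beta_p}m(B).
\end{equation*}
The \emph{cutoff Sobolev inequality} asks for $\phi\in\cF$ with $0\le\phi\le1$, $\phi=1$ near $\overline B$, $\supp\phi\subseteq AB$, and
\begin{equation*}\tag*{\CS{p}}
\int_{AB}|\widetilde f|^p\dd\Gamma(\phi)\le C\,\Gamma(f)(AB)+Cr^{-\beta_p}\int_{AB}|f|^p\dd m\quad\text{for all }f\in\cF.
\end{equation*}
Here $\widetilde f$ is a quasi-continuous version of $f$. We only use continuous $f$, for which $\widetilde f=f$.

Our main result contains \cite[Theorem 2.1]{Yan25}, which is the case of an open interval and \CS{p}.

\begin{theorem}\label{thm_main}
Assume \VD, and let $I$ be any subset of $(1,+\infty)$. Suppose that for each $p\in I$, some $p$-energy satisfies \PI{p} together with \CS{p} or \ucap{p}. Then
\begin{enumerate}[label=\textup{(\roman*)},itemsep=1pt]
\item either $\beta_p=p$ for every $p\in I$,
\item or $\beta_p>p$ for every $p\in I$.
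\end{enumerate}
\end{theorem}

Taking $I=\{2,p\}$ gives a criterion that needs no energies at intermediate exponents.

\begin{corollary}
Assume \VD, and suppose that some $2$-energy satisfies \PI{2} and \ucap{2} with $\beta_2>2$. Then $\beta_p>p$ for any $p\ne2$ and any $p$-energy satisfying \PI{p} and \ucap{p}.
\end{corollary}

The proof has two ingredients, both about Lipschitz functions. Let $\cL$ be the convex cone of non-negative, compactly supported Lipschitz functions on $X$. For $u\in\cL$, put
\[
\osc_ru(x)=\sup_{y\in B(x,r)}|u(y)-u(x)|,\qquad \Lip u(x)=\limsup_{r\downarrow0}\frac{\osc_ru(x)}{r}.
\]
Both are Borel functions of $x$, and the slope $\Lip u(x)$ is convex in $u$.

\begin{theorem}\label{thm_PI}
Assume \VD, and let a $p$-energy satisfy \PI{p} and \ucap{p}. Then $\beta_p\ge p$. If $\beta_p=p$, then for any ball $B$ of radius $R$ and any $u\in\cL$,
\begin{equation}\label{eq_LipPI}
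\int_B|u-u_B|^p\dd m\lesssim R^p\int_{2A_{PI}B}(\Lip u)^p\dd m.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm_flat}
Assume \VD, and let a $q$-energy satisfy \PI{q} and \ucap{q} with $\beta_q>q$. Then for \emph{any} $p\in(1,+\infty)$, any ball $B$ and any $u\in\cL$, there exist $w_n\in\cL$ such that
\[
w_n\to u\ \text{ uniformly}\qquad\text{and}\qquad\int_B(\Lip w_n)^p\dd m\to0.
\]
\end{theorem}

\begin{remark}
Theorem \ref{thm_PI} is essentially known; see \cite[Section 5]{Yan25} and the proof of \cite[Theorem 1.2(2)]{Che26}. We include a short proof. Chen \cite[Theorem 1.2(1)]{Che26} also shows that $\beta_q>q$ forces the Cheeger energy and the modulus of curves to vanish for the \emph{same} exponent $q$. This corresponds to the case $p\le q$ of Theorem \ref{thm_flat}. The new case is $p>q$, and it is this case that replaces the Keith--Zhong theorem. On the Sierpi\'nski carpet, the vanishing of the modulus for all exponents is classical \cite[Proposition 4.3.3]{MT10}. Taking weak limits of slopes and applying Mazur's lemma is the usual device in the theory of relaxed gradients \cite{Che99,AGS13}, although no result of that theory is needed here.
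\end{remark}

Theorems \ref{thm_PI}, \ref{thm_flat} and \ref{thm_main} are proved in Sections \ref{sec_PI}, \ref{sec_flat} and \ref{sec_main}, respectively.

\section{Proof of Theorem \ref{thm_PI}}\label{sec_PI}

Cutoff functions are not assumed to be continuous, so we need the following form of \ref{G3}. It is often taken as an axiom, as in \cite{Eri26,Che26}, and is implicit in \cite{Yan25}. We verify it for completeness.

\begin{lemma}\label{lem_local}
If a bounded $f\in\cF$ equals a constant $c$ a.e.\ on an open set $U$, then $\Gamma(f)(U)=0$. Hence, by \ref{G2}, $\Gamma(f)(U)=\Gamma(g)(U)$ whenever bounded $f,g\in\cF$ agree on $U$.
\end{lemma}

\begin{proof}
Let $K\subseteq U$ be compact. By \ref{E3} and truncation, there are $\eta,f_n\in\cF\cap C_c(X)$ such that $\eta=1$ on $K$, $\eta=0$ outside $U$, and $\{f_n\}$ is bounded in $\cF$ and in $L^\infty$ and tends to $f$ in $L^p$. The functions $h_n=f_n-\eta f_n+c\eta$ are bounded in $\cF$ by \ref{E6}, and tend to $f$ in $L^p$. The space $\cF$ is reflexive, since by \ref{E1} and \ref{E5} it embeds as a closed subspace in a product of two uniformly convex Banach spaces. So $h_n\to f$ weakly in $\cF$. As $h_n=c$ on $K$, each $h_n$ lies in the closed subspace $\{h:\Gamma(h)(K)=0\}$, and therefore so does $f$. Take the supremum over $K$.
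\end{proof}

The next lemma is the only place where the capacity bound is used. It is a variant of the standard approximation by discrete convolutions (compare \cite{KM20,Shi25} and \cite[Section 4]{Yan25}). Working with level sets saves us from constructing a partition of unity.

\begin{lemma}\label{lem_T}
Assume \VD\ and \ucap{p}. For any $u\in\cL$ and $r>0$, there is a bounded, non-negative function $T_ru\in\cF$ with bounded support such that
\begin{gather}
|T_ru-u|\le\osc_ru,\label{eq_T1}\\
\Gamma(T_ru)(E)\lesssim r^{-\beta_p}\int_{E^r}(\osc_ru)^p\dd m\quad\text{for any Borel set }E.\label{eq_T2}
\end{gather}
\end{lemma}

\begin{proof}
Put $\varepsilon=r/(A+2)$, and let $W$ be a maximal $\varepsilon$-separated subset of $X$. The balls $B_z=B(z,\varepsilon)$, $z\in W$, cover $X$. Let $\phi_z$ be the function given by \ucap{p} for $B_z$. For $w,z\in W$, write $w\sim z$ if $d(w,z)<(A+1)\varepsilon$, so that $\phi_w=0$ on $B_z$ unless $w\sim z$. By \VD, bounded sets contain finitely many points of $W$, the balls $B_z$ have bounded overlap, and each $z$ has at most $C$ neighbours $w\sim z$, all with $m(B_w)\lesssim m(B_z)$. Define
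\[
\Phi_t=1\wedge\sum_{w\in W:\,u(w)>t}\phi_w\quad(t>0),\qquad T_ru=\int_0^{+\infty}\Phi_t\dd t.
\]
Only finitely many $w$ have $u(w)>0$. Hence $\Phi_t\in\cF$ by \ref{E2}, and the integral is a finite linear combination of such functions.

Fix $z\in W$ and put $M_z=\max_{w\sim z}u(w)$. On $B_z$, we have $\Phi_t=1$ for $t<u(z)$ and $\Phi_t=0$ for $t\ge M_z$. Thus $u(z)\le T_ru\le M_z$ on $B_z$. If $x\in B_z$, then every $w\sim z$ lies in $B(x,r)$, so both $u(z)$ and $M_z$ are within $\osc_ru(x)$ of $u(x)$. This proves \eqref{eq_T1}, and shows that $M_z-u(z)\le2\osc_ru$ on $B_z$.

By Lemma \ref{lem_local}, $\Gamma(\Phi_t)(B_z)=0$ unless $u(z)\le t<M_z$. For such $t$, deleting the terms with $w\not\sim z$ does not change $\Phi_t$ on $B_z$. So Lemma \ref{lem_local} and \ref{E2} give
\[
\Gamma(\Phi_t)(B_z)^{1/p}\le\sum_{w\sim z}\cE(\phi_w)^{1/p}\lesssim\bigl(r^{-\beta_p}m(B_z)\bigr)^{1/p}.
\]
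By the triangle inequality \ref{G2},
\[
\Gamma(T_ru)(B_z)\lesssim(M_z-u(z))^p\,r^{-\beta_p}m(B_z)\lesssim r^{-\beta_p}\int_{B_z}(\osc_ru)^p\dd m.
\]
The balls $B_z$ that meet $E$ lie in $E^r$, and summing over them gives \eqref{eq_T2}.
\end{proof}

For the rest of the paper, fix a ball $B_0=B(x_0,R_0)$ with at least two points, and put $u_0=(R_0-d(x_0,\cdot))_+\in\cL$. Since $u_0$ is continuous and non-constant on $B_0$, and $m$ has full support,
\begin{equation}\label{eq_u0}
\int_{B_0}|u_0-(u_0)_{B_0}|^p\dd m>0\quad\text{for any }p\in(1,+\infty).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_PI}]
Let $u\in\cL$ and let $B$ be a ball of radius $R$. By \eqref{eq_T1}, $T_ru\to u$ uniformly as $r\downarrow0$. Applying \PI{p} to $T_ru$, and then \eqref{eq_T2} with $E=A_{PI}B$, we get
\[
\int_B|u-u_B|^p\dd m\lesssim R^{\beta_p}\limsup_{r\downarrow0}\ r^{p-\beta_p}\int_{2A_{PI}B}\Bigl(\frac{\osc_ru}{r}\Bigr)^p\dd m.
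\]
The integrand on the right is bounded uniformly in $r$. If $\beta_p<p$, the right-hand side is therefore zero, contrary to \eqref{eq_u0}. If $\beta_p=p$, the reverse Fatou lemma gives \eqref{eq_LipPI}.
\end{proof}

\section{Proof of Theorem \ref{thm_flat}}\label{sec_flat}

In this section, $\Gamma$ and $T_r$ refer to the $q$-energy. We first mollify $T_ru$ at the scale $\delta r$.

\begin{lemma}\label{lem_v}
Assume \VD, \PI{q} and \ucap{q}. Let $u\in\cL$ be $1$-Lipschitz, and let $\delta\in(0,1)$. Then there exist $v_n\in\cL$, converging uniformly to $u$, such that
\begin{gather}
\Lip v_n\lesssim\delta^{-1}\quad\text{on }X,\label{eq_v1}\\
\limsup_{n\to+\infty}\int_K(\Lip v_n)^q\dd m\lesssim\delta^{\beta_q-q}\,m(K)\quad\text{for any compact set }K.\label{eq_v2}
\end{gather}
\end{lemma}

\begin{proof}
Put $r=1/n$, $s=\delta r$ and $f=T_ru$. Since $\osc_ru\le r$, Lemma \ref{lem_T} gives, for any $x\in X$ and any Borel set $E$,
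\begin{equation}\label{eq_f}
|f-u(x)|\le4r\ \text{ on }B(x,3s),\qquad\Gamma(f)(E)\lesssim r^{q-\beta_q}m(E^r).
\end{equation}
Let $k(x,y)=(2-d(x,y)/s)_+$, and define $v=v_n$ by
\[
v(x)=\frac1{N(x)}\int_Xk(x,y)f(y)\dd m(y),\qquad N(x)=\int_Xk(x,y)\dd m(y)\ge V(x,s).
\]
Then $v$ is non-negative, has bounded support, and satisfies $|v-u|\le4r$ by \eqref{eq_f}.

Let $d(x,x')<s$. In the identity
\[
v(x')-v(x)=\frac1{N(x')}\int_X\bigl(k(x',y)-k(x,y)\bigr)\bigl(f(y)-v(x)\bigr)\dd m(y),
\]
the difference of the kernels is at most $d(x,x')/s$ in absolute value, and vanishes for $y\notin B(x,3s)$. By \VD, we have $V(x,3s)\lesssim N(x')$, and $|v(x)-c|\lesssim\fint_{B(x,3s)}|f-c|\dd m$ for any $c\in\mathbb{R}$. Hence
\begin{equation}\label{eq_slope}
|v(x')-v(x)|\lesssim\frac{d(x,x')}{s}\fint_{B(x,3s)}|f-c|\dd m\quad\text{for any }c\in\mathbb{R}.
\end{equation}

Firstly, take $c=u(x)$ in \eqref{eq_slope}. By \eqref{eq_f}, $|v(x')-v(x)|\lesssim\delta^{-1}d(x,x')$ whenever $d(x,x')<s$. This gives \eqref{eq_v1}. As $v$ is bounded, it also shows that $v\in\cL$.

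Secondly, take $c=f_{B(x,3s)}$ and put $\lambda=3A_{PI}$. By Jensen's inequality and \PI{q},
\[
(\Lip v(x))^q\lesssim s^{\beta_q-q}\,\frac{\Gamma(f)(B(x,\lambda s))}{V(x,3s)}.
\]
By \VD, $\int_{B(y,\lambda s)}V(x,3s)^{-1}\dd m(x)\lesssim1$ for any $y\in X$. So Fubini's theorem and \eqref{eq_f} yield
\[
\int_K(\Lip v)^q\dd m\lesssim s^{\beta_q-q}\,\Gamma(f)(K^{\lambda s})\lesssim\delta^{\beta_q-q}\,m(K^{\lambda s+r}).
\]
Since $K$ is compact, $m(K^{\lambda s+r})\to m(K)$ as $n\to+\infty$. This gives \eqref{eq_v2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_flat}]
We may assume that $u$ is $1$-Lipschitz. Put $\theta=\beta_q/q-1>0$. Fix $\delta\in(0,1)$, take $v_n$ from Lemma \ref{lem_v}, and put $g_n=\Lip v_n$. By \eqref{eq_v1}, $\{g_n\}$ is bounded in $L^p(B;m)$. Passing to a subsequence, we may assume that $g_n$ converges weakly in $L^p(B;m)$ to some $g\ge0$, and that $|v_n-u|\le\delta$ for all $n$. For any compact $K\subseteq B$, H\"older's inequality and \eqref{eq_v2} give
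\[
\int_Kg\dd m=\lim_{n\to+\infty}\int_Kg_n\dd m\le C\delta^\theta m(K),
\]
with $C$ independent of $K$ and $\delta$. By the inner regularity of $m$, we conclude that $g\le C\delta^\theta$ a.e.\ in $B$.

By Mazur's lemma, the weak limit of a sequence lies in the norm closure of its convex hull. So some finite convex combination $\sum_na_ng_n$ is within $\delta$ of $g$ in $L^p(B;m)$. The function $w=\sum_na_nv_n\in\cL$ satisfies $\Lip w\le\sum_na_ng_n$, and hence
\[
|w-u|\le\delta,\qquad\|\Lip w\|_{L^p(B;m)}\le\delta+C\delta^\theta m(B)^{1/p}.
\]
Letting $\delta\downarrow0$ gives the required sequence.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_main}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We first recall why \CS{p} implies \ucap{p}. By \ref{E2} and \ref{E3}, some $f\in\cF\cap C_c(X)$ equals $1$ on $AB$, and $\Gamma(f)(AB)=0$ by \ref{G3}. By Lemma \ref{lem_local}, $\Gamma(\phi)$ vanishes outside $\supp\phi$. So \CS{p} and \VD\ give $\cE(\phi)=\Gamma(\phi)(AB)\lesssim r^{-\beta_p}m(B)$.

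Thus \PI{p} and \ucap{p} hold for every $p\in I$, and $\beta_p\ge p$ by Theorem \ref{thm_PI}. If the dichotomy fails, there are $p,q\in I$ with $\beta_p=p$ and $\beta_q>q$. Apply Theorem \ref{thm_flat} to the function $u_0$ and the ball $2A_{PI}B_0$, where $A_{PI}$ is the constant of the $p$-energy. By \eqref{eq_LipPI}, the resulting functions $w_n$ satisfy
\begin{align*}
\int_{B_0}|u_0-(u_0)_{B_0}|^p\dd m&=\lim_{n\to+\infty}\int_{B_0}|w_n-(w_n)_{B_0}|^p\dd m\\
&\lesssim R_0^p\lim_{n\to+\infty}\int_{2A_{PI}B_0}(\Lip w_n)^p\dd m=0.
\end{align*}
This contradicts \eqref{eq_u0}.
\end{proof}

\begin{remark}
In \cite[Proposition 5.3]{Yan25}, the Keith--Zhong theorem determines the critical Besov exponent for $q$ slightly below $p$, whether or not a $q$-energy exists. We do not recover that statement, and the dichotomy does not require it. Its hypotheses already provide a $q$-energy with a cutoff function in \emph{every} small ball. This is why \eqref{eq_v2} holds on every compact set, and hence why the weak limit $g$ is small pointwise and not merely in $L^q$.
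\end{remark}

\end{document}
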